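\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\DeclareMathOperator{\dir}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\om}{\Omega}
\newcommand{\nn}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Uniqueness for magneto-viscoelastic flows: the Prodi--Serrin endpoint and a counterexample starting from rest}
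\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study weak solutions of a three-dimensional system for the velocity, the deformation gradient and the magnetization of a magnetoelastic material in a bounded domain. Schl\"omerkemper and \v Zabensk\'y showed that a weak solution is unique if the velocity, the deformation gradient and the gradient of the magnetization all satisfy a Prodi--Serrin condition, and they conjectured the same for the endpoint class $L^\infty(0,T;L^3)$. We prove this conjecture in a stronger form. For initial data in $L^3$, or with a small singular part in weak $L^3$, nothing has to be assumed about the magnetization at positive times, and away from the endpoint nothing has to be assumed about the deformation gradient either. We also show that the hypothesis on the data cannot be omitted. In every smooth bounded domain, and without external forces, there is a state at rest with deformation gradient in weak $L^3$ that gives rise to a continuum of weak solutions with bounded velocity.
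\end{abstract}

\begin{center}\small\textbf{Keywords}\end{center}
\begin{quotation}\small\noindent
Magnetoelasticity, weak-strong uniqueness, Prodi--Serrin conditions, endpoint case, non-uniqueness, self-similar instability
\end{quotation}

\section{Introduction}

A magnetoelastic body changes its shape when it is magnetized and its magnetization when it is deformed, which makes such materials useful for sensing and actuation. In this paper we ask when the motion of an incompressible material of this kind is determined by its initial state.

Let $\om\subset\R^3$ be a bounded $C^\infty$ domain, let $T,\nu,\kappa,\mu>0$ and put $Q_T=(0,T)\times\om$. The unknowns are the velocity $v:Q_T\to\R^3$, the pressure $p$, the deformation gradient $F:Q_T\to\R^{3\times3}$ and the magnetization $M:Q_T\to\R^3$. With $g(M)=\mu^{-2}(|M|^2-1)M$, they obey
\begin{align}
v_t+(v\cdot\nn)v+\nn p+\dir(\nn^TM\,\nn M)-\dir(FF^T)&=\nu\Delta v,\label{p1}\\
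\dir v&=0,\label{p2}\\
F_t+(v\cdot\nn)F-\nn v\,F&=\kappa\Delta F,\label{p3}\\
M_t+(v\cdot\nn)M&=\Delta M-g(M),\label{p4}
\end{align}
together with $v=0$, $F=0$ and $\partial_nM=0$ on $(0,T)\times\partial\om$. There is no external magnetic field.

Global weak solutions were constructed by Forster \cite{Forster}; see also \cite[Theorem 2]{SZ}. Schl\"omerkemper and \v Zabensk\'y \cite{SZ} proved their uniqueness in two dimensions. In three dimensions they proved uniqueness provided that $v$, $F$ and $\nn M$ all belong to $L^r(0,T;L^s(\om))$ with $\frac2r+\frac3s=1$ and $3<s<\infty$. They noted that $s=\infty$ can be treated alike, and left $(r,s)=(\infty,3)$ as a conjecture \cite[Remark 5]{SZ}.

Our first result, Theorem~\ref{thm:uni}, contains the three-dimensional theorem of \cite{SZ} and settles the conjecture. It also shows that the three fields play different roles. Suppose that the initial data are small in weak $L^3$ up to a bounded function. Then for $s>3$ a logarithmically weakened condition on $v$ alone gives uniqueness. At the endpoint, $v$ may be any bounded function of time with values in weak $L^3$, provided that the singular part of $(v(t),F(t))$ is small at each time. No bound on $F$ in a critical norm is required, and there is no condition on $M$.

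In magnetohydrodynamics it is a familiar principle that the velocity governs regularity, and one might hope to drop the hypothesis on the data as well. Our second result, Theorem~\ref{thm:non}, shows that this is impossible. A radial deformation field exerts a force that is balanced by the pressure, so it can diffuse while the material stays at rest. If the field is large and behaves like $|x|^{-1}$, this equilibrium is unstable on all small scales, and the material can start to move in infinitely many ways.

Let us describe related work. For this model, Zhao obtained blow-up criteria in the periodic setting \cite{Zhao1} and a weak-strong uniqueness principle by the relative energy method \cite{Zhao2}. Strong well-posedness in the plane is proved in \cite{GKMS}. The variant with the Landau--Lifshitz--Gilbert equation is treated in \cite{KKS,DSS}, and the introduction of \cite{SS} gives a recent account. We are not aware of an earlier uniqueness theorem for \eqref{p1}--\eqref{p4} at the endpoint.

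For the Navier--Stokes equations, uniqueness in $L^\infty(0,T;L^3)$ is due to Kozono and Sohr \cite{KS}, whose idea of restarting the solution at every time we use. Versions in the Lorentz spaces $L^{3,q}$, $q<\infty$, are in \cite{Phuc,HQSZ}. The local theory that we need follows Kato \cite{Kato} and, for data in weak $L^3$, Kozono and Yamazaki \cite{KY}. Regularity criteria for magnetohydrodynamics that involve only the velocity, with $s>3$, go back to He and Xin \cite{HX} and Zhou \cite{Zhou}, and logarithmic improvements to Montgomery-Smith \cite{MS}. Lemma~\ref{lem:apriori} adapts these ideas. Regularity in the class $v\in L^\infty(0,T;L^3)$ is studied in \cite{Wang} for magnetohydrodynamics, under an additional condition on the magnetic field, and in \cite{LMZ} for liquid crystals.

The counterexample follows the program of Jia and \v Sver\'ak \cite{JS}, which derives non-uniqueness from an unstable self-similar solution. The passage from an inviscid eigenvalue to a viscous one at large amplitude is modelled on Albritton, Bru\'e and Colombo \cite{ABC}, who treated the forced Navier--Stokes equations, and later bounded domains \cite{ABC2}. Without a force, non-uniqueness of Leray--Hopf solutions on $\R^3$ was shown with computer assistance by Hou, Wang and Yang \cite{HWY} and analytically, in $L^\infty(0,T;L^{3,\infty})$, by Hou, Qin, Song and Zhang \cite{HQSZ}. Those solutions necessarily violate the Prodi--Serrin conditions. In our example the velocity satisfies all of them, and in a ball one solution has $v\equiv0$. We exploit a profile all of whose multiples are again self-similar profiles. For the three-dimensional Navier--Stokes equations, sufficiently regular profiles of this kind are ruled out by Binz and Coiculescu \cite{BC}.

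The theorems are stated in Section~\ref{sec:res}. Section~\ref{sec:uni} contains the proof of uniqueness and Section~\ref{sec:non} the counterexample. A H\"older estimate for drift-diffusion equations is deferred to Appendix~\ref{sec:app}.

\section{The results}\label{sec:res}

We write $\|\cdot\|_p$ for the norm of $L^p$, $L^p_{\dir}$ for the closure in $L^p$ of the solenoidal test fields, and $W^{2,p}_n$ for the functions in $W^{2,p}$ with zero normal derivative. For a measurable function $\varphi$ we set
\[
\|\varphi\|_{3,\infty}=\sup_{k>0}k\,|\{|\varphi|>k\}|^{1/3},\qquad
[\varphi]=\limsup_{k\to\infty}k\,|\{|\varphi|>k\}|^{1/3}.
\]
The number $[\varphi]$ measures the singular part of $\varphi$ in $L^{3,\infty}$. It vanishes on $L^3$ and on every $L^{3,q}$ with $q<\infty$, and it does not change if an $L^3$ function is added to $\varphi$. We call $(r,s)$ a \emph{Prodi--Serrin pair} if $\frac2r+\frac3s=1$.

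To a triple $u=(v,F,M)$ we associate $U=(v,F,\nn M)$, and likewise $U_0$ to $u_0$, $\bar U$ to $\bar u$ and $W$ to $w$. On $\om$ we use the spaces
\[
X_p=X^0_p=L^p_{\dir}\times L^p\times W^{1,p},\qquad
X^1_p=(L^p_{\dir}\cap W^{1,p}_0)\times W^{1,p}_0\times W^{2,p}_n ,
\]
and abbreviate $H=X_2$, $V=X^1_2$, with $\|u\|_H^2=\|U\|_2^2+\|M\|_2^2$. Let $\Lambda=1-\Delta$, let $\fa$ be the symmetric form on $V$ with
\[
\fa(u,u)=\nu\|\nn v\|_2^2+\kappa\|\nn F\|_2^2+\|\nn M\|_2^2+\|\Delta M\|_2^2,
\]
and put
\[
\cE_u(t)=\|u(t)\|_H^2+2\int_0^t\Big(\fa(u,u)+\int_\om g(M)\cdot\Lambda M\Big).
\]
Our notion of solution is that of \cite[Definition 1]{SZ}.

\begin{df}
Let $u_0\in H$. A \emph{weak solution} with datum $u_0$ is a triple $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$ with $v_t$, $F_t$, $M_t$ in $L^{4/3}$ of time with values in $(W^{1,2}_{0,\dir})^*$, $(W^{1,2}_0)^*$, $L^2$, respectively, such that
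\begin{itemize}
\item \eqref{p1}, \eqref{p3}, \eqref{p4} hold in the sense of distributions, \eqref{p1} for solenoidal test fields;
\item $u(t)\to u_0$ in $H$ as $t\to0$, and $\cE_u(t)\le\|u_0\|_H^2$ for a.e.\ $t\in(0,T)$.
\end{itemize}
We call $u$ \emph{unique} if there is no other weak solution with the same datum.
\end{df}

We always take the representative of $u$ that is weakly continuous from $[0,T]$ to $H$. By lower semicontinuity, the energy inequality then holds for every $t$. The known result reads as follows.

\begin{thm}[{\cite[Theorem 4 and Lemma 6]{SZ}}]\label{thm:SZ}
Let $u$ be a weak solution with $U\in L^r(0,T;L^s(\om))$ for a Prodi--Serrin pair with $3<s<\infty$. Then $u$ is unique, and $\cE_u(t)=\|u_0\|_H^2$ for a.e.\ $t$.
\end{thm}

We prove the following extension.

\begin{thm}\label{thm:uni}
There is $\e_0=\e_0(\om,\nu,\kappa)>0$ with the following property. Let $u$ be a weak solution such that
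\begin{itemize}
\item[\rm(I)] either $[U_0]\le\e_0$, or $U\in L^{r_0}(0,\delta;L^{s_0}(\om))$ for some $\delta>0$ and some Prodi--Serrin pair with $3<s_0<\infty$.
\end{itemize}
Then $u$ is unique if one of the following holds:
\begin{itemize}
\item[\rm(a)] $\displaystyle\int_0^T\frac{\|v\|_s^r}{\log(e+\|v\|_s)}\,dt<\infty$ for a Prodi--Serrin pair with $3<s\le\infty$;
\item[\rm(b)] $v\in C([0,T];L^3(\om))$;
\item[\rm(c)] $v\in L^\infty(0,T;L^{3,\infty}(\om))$ and $[(v(t),F(t))]\le\e_0$ for every $t\in(0,T)$.
\end{itemize}
\end{thm}

The hypothesis of Theorem~\ref{thm:SZ} implies (I) and (a). By weak continuity, a bound in $L^\infty(0,T;L^3)$ holds at every $t\in[0,T]$, and the same is true for $L^{3,q}$. Hence case (c) gives the conjecture of \cite{SZ} with weaker assumptions.

\begin{cor}
If $v,F\in L^\infty(0,T;L^3(\om))$ and $\nn M_0\in L^3(\om)$, then $u$ is unique. Here $L^3$ may be replaced by $L^{3,q}$ for any $3\le q<\infty$.
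\end{cor}

The next theorem shows that (I) cannot be omitted.

\begin{thm}\label{thm:non}
There is $\beta_0=\beta_0(\nu,\kappa)$ with the following property. Let $0\in\om$, and let $\chi$ be a smooth radial function, equal to $1$ near $0$ and supported in a closed ball about $0$ that is contained in $\om$. For every $\beta\ge\beta_0$ there is $T>0$ such that the datum
\begin{equation}\label{datum}
v_0=0,\qquad F_0=\beta\chi(x)\frac{x}{|x|^2}\otimes e_1,\qquad M_0=e_1
\end{equation}
admits weak solutions $u^\vartheta$, $\vartheta\in[0,1]$, no two of which agree on any interval $(0,t)$. They satisfy the energy equality and
\begin{equation}\label{bounds}
|v^\vartheta|\le Ct^4,\qquad |F^\vartheta|\le\frac{C}{|x|+\sqrt t},\qquad M^\vartheta= e_1\qquad\text{in }Q_T .
\end{equation}
If $\om$ is a ball about $0$, the datum \eqref{datum} also admits a weak solution with $v\equiv0$.
\end{thm}

\begin{rem}
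The solutions $u^\vartheta$ satisfy (a), (b) and (c), while $[U_0]=\beta(4\pi/3)^{1/3}$. For small $\beta$ the same datum has only one weak solution for a short time, by Lemma~\ref{lem:restart}. So the smallness of $[U_0]$ in (I) cannot be replaced by finiteness. By \eqref{bounds}, $F^\vartheta$ belongs to $L^\infty(0,T;L^{3,\infty})$, to $L^{r,\infty}(0,T;L^s)$ for every Prodi--Serrin pair with $s>3$, and to $L^r(0,T;L^s)$ whenever $\frac2r+\frac3s>1$. Thus Theorem~\ref{thm:SZ} becomes false if the condition on $F$ alone is relaxed to any of these classes.

We do not know whether the condition on $F(t)$ in (c), or the condition on $\nn M_0$ in (I), can be dropped. The matrix $F_0$ in \eqref{datum} has rank one and $\dir F_0^T\ne0$. This is admissible for \eqref{p1}--\eqref{p4} and in \cite{SZ}, but our instability depends on the non-zero divergence, and we make no claim about data with $\dir F_0^T=0$.
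\end{rem}

\section{Uniqueness in 3D}\label{sec:uni}

Let $\PP$ be the Helmholtz projection and $A$ the Stokes operator. The self-adjoint operator in $H$ associated with $\fa$ is $\cA=\diag(\nu A,-\kappa\Delta_D,-\Delta_N)$, and $D(\cA)\subset W^{2,2}\times W^{2,2}\times W^{3,2}$. We use the classical smoothing estimates for the Stokes and heat semigroups (see \cite{Giga} for the former):
\begin{equation}\label{semi}
\|e^{-t\cA}\|_{X_p\to X^j_q}\le Ct^{-\frac j2-\frac32(\frac1p-\frac1q)},\qquad 2\le p\le q\le4,\quad j=0,1,\quad 0<t\le1 .
\end{equation}
H\"older's inequality in Lorentz spaces and the embedding $W^{1,2}\subset L^{6,2}$ give
\begin{equation}\label{lorentz}
\|\psi\varphi\|_2\le C\|\psi\|_{3,\infty}\|\varphi\|_{W^{1,2}} .
\end{equation}
The system can be written as $u_t+\cA u+N(u,u)+\cG(u)=0$, where $\cG(u)=(0,0,g(M))$ and
\[
N(u^1,u^2)=\begin{pmatrix}\PP\big[(v^1\cdot\nn)v^2-\dir(F^2(F^1)^T)-\nn^TM^1\Lambda M^2\big]\\ (v^1\cdot\nn)F^2-\nn v^2F^1\\ (v^2\cdot\nn)M^1\end{pmatrix}.
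\]
By H\"older's inequality and $W^{1,4}\subset L^\infty$,
\begin{equation}\label{nonlin}
\begin{aligned}
\|N(u^1,u^2)\|_H&\le C\big(\|u^1\|_{X_4}\|u^2\|_{X^1_4}+\|u^2\|_{X_4}\|u^1\|_{X^1_4}\big),\\
\|\cG(u^1)-\cG(u^2)\|_H&\le C_\mu\big(1+\|u^1\|_{X_4}+\|u^2\|_{X_4}\big)^2\|u^1-u^2\|_{X_4}.
\end{aligned}
\end{equation}
The pairing of $N(u^1,u^2)$ with $u^3$ in $H$ is the bounded trilinear form on $V$ given by
\begin{align*}
\fb(u^1,u^2,u^3)=\int_\om{}&(v^1\cdot\nn)v^2\cdot v^3+(v^1\cdot\nn)F^2:F^3+(\nn v^3F^1):F^2-(\nn v^2F^1):F^3\\
&+(v^2\cdot\nn)M^1\cdot\Lambda M^3-(v^3\cdot\nn)M^1\cdot\Lambda M^2 .
\end{align*}
It is antisymmetric in its last two arguments. Integrating by parts in the third and fifth terms, we find
\begin{equation}\label{tri}
|\fb(w,w,u)|\le C\,\big\||U||W|\big\|_2\,\|w\|_V .
\end{equation}
We say that $u$ is \emph{regular} on an interval if, on each compact subinterval, it belongs to $W^{1,2}(H)\cap L^2(D(\cA))\cap L^\infty(X^1_4)$. Then $u$ is continuous with values in $V$, and $U$ is bounded locally in time.

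The proof of Theorem~\ref{thm:uni} rests on three lemmas. The first one fixes $\e_0$.

\begin{lem}\label{lem:restart}
There is $\e_0=\e_0(\om,\nu,\kappa)>0$ with the following property. Let $u$ be a weak solution and let $t_0\in[0,T)$ satisfy $\cE_u(t_0)=\|u_0\|_H^2$ and $[U(t_0)]\le\e_0$. Then there is $\delta>0$ such that, with $t_1=\min(t_0+\delta,T)$, the solution $u$ is regular on $(t_0,t_1]$, $\cE_u$ is constant on $[t_0,t_1]$, and every weak solution that agrees with $u$ on $[0,t_0]$ agrees with $u$ on $[0,t_1]$. The number $\delta$ can be chosen uniformly for $u(t_0)$ in bounded subsets of $X_4$.
\end{lem}

\begin{proof}
Let $u'$ be a weak solution that agrees with $u$ on $[0,t_0]$. Then $\cE_{u'}(t_0)=\|u_0\|_H^2$, so $u'(t_0+\cdot)$ satisfies the energy inequality with datum $u(t_0)$. Together with weak continuity, this shows that the datum is attained strongly. We may therefore assume that $t_0=0$.

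\emph{Step 1: splitting the datum.} For $\varphi=(\varphi_1,\varphi_2,\varphi_3)$ put $\mathcal R\varphi=(\PP\varphi_1,\varphi_2,m)$, where $\nn m=(I-\PP)\varphi_3$ row by row and $\int_\om m=0$. The operator $\mathcal R$ is bounded from $L^p$ to $X_p$ for $2\le p\le4$, and $u_0-\mathcal RU_0$ is constant. Choose $k$ so large that $U_0\mathbf 1_{\{|U_0|>k\}}$ has $L^{3,\infty}$ quasi-norm at most $2\e_0$, and set
\[
u_0'=\mathcal R\big(U_0\mathbf 1_{\{|U_0|>k\}}\big),\qquad u_0''=u_0-u_0'\in X_4 .
\]
If $u_0\in X_4$, take $u_0'=0$ instead. For $\delta\le1$ let
\[
\|u\|_K=\sup_{0<t\le\delta}\big(t^{1/8}\|u(t)\|_{X_4}+t^{5/8}\|u(t)\|_{X^1_4}\big).
\]
Real interpolation between $p=2$ and $p=4$ in \eqref{semi} gives $\|e^{-t\cA}u_0'\|_K\le C_0\e_0$. It also bounds the $U$-part of $e^{-t\cA}u_0'$ in $L^{3,\infty}$ by $C_0\e_0$. Since $\|e^{-t\cA}u_0''\|_K\le C\delta^{1/8}\|u_0''\|_{X_4}$, we have $\|e^{-t\cA}u_0\|_K\le2C_0\e_0$ for small $\delta$.

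\emph{Step 2: a regular solution.} If $\|\varphi(t)\|_H\le t^{-3/4}$, then \eqref{semi} shows that $\int_0^te^{-(t-\tau)\cA}\varphi(\tau)\,d\tau$ is bounded in $K$ and in $L^\infty(0,\delta;X_3)$ by a constant independent of $\delta$. Consider the ball $\|u\|_K\le4C_0\e_0\le1$. On this ball, by \eqref{nonlin},
\[
\|N(u^1,u^1)+\cG(u^1)-N(u^2,u^2)-\cG(u^2)\|_H\le\big(C\e_0+C_\mu\delta^{3/8}\big)t^{-3/4}\|u^1-u^2\|_K .
\]
For small $\e_0$, and then small $\delta$, the contraction principle gives a solution in this ball of
\[
\bar u(t)=e^{-t\cA}u_0-\int_0^te^{-(t-\tau)\cA}\big(N(\bar u,\bar u)+\cG(\bar u)\big)\,d\tau .
\]
The nonlinearity belongs to $L^1(0,\delta;H)$. Hence $\bar u\in C([0,\delta];H)\cap L^2(0,\delta;V)$, and $\cE_{\bar u}$ is constant because $\fb(\bar u,\bar u,\bar u)=0$. The nonlinearity is also bounded in $H$ away from $t=0$, so $\bar u$ is regular on $(0,\delta]$ by maximal $L^2$ regularity. Treating $e^{-t\cA}u_0''$ separately from the other two terms, we obtain
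\begin{equation}\label{split}
\bar U=\bar U'+\bar U'',\qquad\sup_t\|\bar U'(t)\|_{3,\infty}\le C\e_0,\qquad\sup_t\|\bar U''(t)\|_4<\infty .
\end{equation}

\emph{Step 3: comparison.} Let $u$ be any weak solution with datum $u_0$, and put $w=u-\bar u$. On $[\tau,t]$ with $\tau>0$, the regularity of $\bar u$ allows us to test the equation for $u$ with $\bar u$ and the equation for $\bar u$ with $u$. By antisymmetry,
\[
\fb(u,u,\bar u)+\fb(\bar u,\bar u,u)=\fb(u,w,\bar u)-\fb(\bar u,w,\bar u)=\fb(w,w,\bar u).
\]
By \eqref{tri}, \eqref{split} and \eqref{lorentz},
\[
|\fb(w,w,\bar u)|\le C\e_0\|w\|_V^2+C'\|w\|_H^{1/4}\|w\|_V^{7/4},
\]
where $C=C(\om,\nu,\kappa)$. This is integrable in time, so we may let $\tau\to0$. Combining the resulting identity for $(u(t),\bar u(t))_H$ with the two energy inequalities, we get
\[
\|w(t)\|_H^2+2\int_0^t\fa(w,w)\le2\int_0^t\Big(\fb(w,w,\bar u)-\int_\om\big(g(M)-g(\bar M)\big)\cdot\Lambda(M-\bar M)\Big).
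\]
Since $M$ and $\bar M$ are bounded in $L^6$, the last spatial integral is at most $C'\|w\|_H\|w\|_V$ in modulus. Moreover $\|w\|_V^2\le C(\|w\|_H^2+\fa(w,w))$. For small $\e_0$, Young's and Gronwall's inequalities yield $w=0$.
\end{proof}

The second lemma handles cases (a) and (b).

\begin{lem}\label{lem:apriori}
Let $u$ be a weak solution satisfying {\rm(a)} or {\rm(b)}. If $u$ is regular on $[t_2,T^*)$, then it is bounded in $X_4$ on this interval.
\end{lem}

\begin{proof}
Set $Z=(\nn v,|F|^2,|\nn M|^2)$ and $D_1=\big\||F||\nn F|\big\|_2^2+\big\||\nn M||\nn^2M|\big\|_2^2$. Multiply \eqref{p3} by $|F|^2F$. The convective term drops out. After an integration by parts in the stretching term,
\[
\frac14\frac d{dt}\|F\|_4^4+\kappa\int_\om|F|^2|\nn F|^2\le C\int_\om|v||F|^3|\nn F| .
\]
Multiply the gradient of \eqref{p4} by $|\nn M|^2\nn M$. We integrate by parts in the convective term, using $v=0$ on $\partial\om$, and note that $\nn M:\nn g(M)\ge-\mu^{-2}|\nn M|^2$. This gives
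\begin{multline*}
\frac14\frac d{dt}\|\nn M\|_4^4+\int_\om|\nn M|^2|\nn^2M|^2\\
\le C\int_\om|v||\nn M|^3|\nn^2M|+\mu^{-2}\|\nn M\|_4^4+\frac12\int_{\partial\om}|\nn M|^2\partial_n|\nn M|^2 .
\end{multline*}
Tangential differentiation of $\partial_nM=0$ shows that $|\partial_n|\nn M|^2|\le C|\nn M|^2$ on $\partial\om$. By the trace inequality, the boundary term is therefore at most $C\int_\om(|\nn M|^4+|\nn M|^3|\nn^2M|)$. Adding the two estimates and using Young's inequality, we obtain
\[
\frac d{dt}\big(\|F\|_4^4+\|\nn M\|_4^4\big)+cD_1\le C\big\||v||Z|\big\|_2^2+C\|\nn M\|_4^4 .
\]
Testing \eqref{p1} with $Av$ gives
\[
\frac d{dt}\|\nn v\|_2^2+\nu\|Av\|_2^2\le C\big\||v||Z|\big\|_2^2+CD_1 .
\]
Let $Y=e+\|\nn v\|_2^2+C_1(\|F\|_4^4+\|\nn M\|_4^4)$ with $C_1$ large, and let $D=\|Av\|_2^2+D_1$. Then
\begin{equation}\label{Y}
Y'+cD\le CY+C\big\||v||Z|\big\|_2^2,\qquad\|Z\|_2^2\le CY,\qquad\|Z\|_{W^{1,2}}^2\le C(D+Y).
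\end{equation}
It suffices to bound $Y$.

In case (b), $v$ is the sum of a bounded function and a function that is arbitrarily small in $L^\infty(0,T;L^3)$. Hence \eqref{Y} gives $Y'\le CY$.

In case (a), the inequality $\||v||Z|\|_2\le C\|v\|_s\|Z\|_2^{1-3/s}\|Z\|_{W^{1,2}}^{3/s}$ gives
\begin{equation}\label{Y2}
Y'\le C(1+\|v\|_s^r)Y .
\end{equation}
We also have $\||v||Z|\|_2^2\le\|v\|_6^2\|Z\|_3^2\le CY^{3/2}(D+Y)^{1/2}$, whence $Y'+\frac c2D\le CY^3$. So at almost every time either $Y'\le0$ or $D\le CY^3$. In the latter case $\|v\|_s\le C\|Av\|_2\le CY^{3/2}$, and thus $\log(e+\|v\|_s)\le C\log Y$. In both cases, by \eqref{Y2},
\[
(\log\log Y)'\le C\Big(1+\frac{\|v\|_s^r}{\log(e+\|v\|_s)}\Big),
\]
and the right-hand side is integrable.
\end{proof}

The third lemma explains why case (c) needs no assumption on the magnetization.

\begin{lem}\label{lem:end}
Let $u$ be a weak solution with $v\in L^\infty(0,T;L^{3,\infty}(\om))$. Then $\cE_u(t)=\|u_0\|_H^2$ for every $t\in[0,T)$, and $M\in C((0,T);W^{1,3}(\om))$.
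\end{lem}

\begin{proof}
\emph{Energy equality.} By \eqref{lorentz} we have $M_t\in L^2(Q_T)$. Since
\[
\int_\om(\nn v\,F):\varphi=-\int_\om v\cdot\dir(\varphi F^T),
\]
the same inequality gives $F_t\in L^2(0,T;(W^{1,2}_0)^*)$. Hence $F$ and $M$ are continuous with values in $L^2$ and $W^{1,2}$, and we may test \eqref{p3} with $F$ and \eqref{p4} with $\Lambda M$.

The momentum equation reads $v_t+\nu Av=\PP f$ with
\[
f=-(v\cdot\nn)v+\dir(FF^T)-\nn^TM\Delta M\in L^1(0,T;L^{3/2,1}),
\]
because $L^{6,2}\cdot L^2\subset L^{3/2,1}$. Let $v_\delta$ and $f_\delta$ be mollifications in time. Locally in $(0,T)$ we have $f_\delta\to f$ in $L^1(L^{3/2,1})$ and $v_\delta\to v$ in $L^2(W^{1,2})$. Moreover $v_\delta\to v$ weakly$^*$ in $L^\infty(L^{3,\infty})$, the dual of $L^1(L^{3/2,1})$. The energy identity for $v_\delta-v_{\delta'}$ shows that $(v_\delta)$ is a Cauchy family in $C_{\rm loc}((0,T);L^2)$. Passing to the limit in the energy identity for $v_\delta$, we get
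\[
\|v(t)\|_2^2+2\nu\int_\tau^t\|\nn v\|_2^2=\|v(\tau)\|_2^2+2\int_\tau^t\!\int_\om f\cdot v,\qquad0<\tau<t<T .
\]
We add the three identities, use $\fb(u,u,u)=0$, and let $\tau\to0$.

\emph{Regularity of $M$.} We have $g(M)\in L^\infty(0,T;L^2)$. By Lemma~\ref{lem:holder} and Duhamel's formula, there is $\alpha\in(0,\frac12)$ such that $M$ is bounded in $C^\alpha(\overline\om)$ locally in $(0,T)$. Put $\theta=\frac{1-\alpha}{2-\alpha}$. For $1<q<\infty$,
\begin{equation}\label{interp}
\|\nn M\|_{q/\theta}\le C\|M\|_{W^{2,q}}^\theta\|M\|_{C^\alpha}^{1-\theta}.
\end{equation}
This inequality is well known (cf.\ \cite{MaSh}), and its proof is short. Extend $M$ to $\R^3$ and compare $\nn M$ with its mollification at scale $\rho$. This gives
\[
|\nn M|\le C\rho\,\mathfrak M(\nn^2M)+C\rho^{\alpha-1}\|M\|_{C^\alpha},
\]
where $\mathfrak M$ is the maximal function. Optimizing in $\rho$ and applying the maximal theorem yields \eqref{interp}.

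Choose $\sigma<3$ so close to $3$ that $q=\sigma/(2-\alpha)$ lies in $(\frac32,2)$. Then $\frac1q=\frac1\sigma+\frac\theta q$ and $v\in L^\infty(0,T;L^\sigma)$. Therefore, locally in $(0,T)$,
\[
\|(v\cdot\nn)M\|_q\le C\|M\|_{W^{2,q}}^\theta .
\]
Suppose that $M\in L^m_{\rm loc}(0,T;W^{2,q})$, as is the case for $m=2$. Then $M_t-\Delta M\in L^{m/\theta}_{\rm loc}(0,T;L^q)$. Maximal regularity for the Neumann problem \cite{DHP}, applied after a cut-off in time, improves $m$ to $m/\theta$. By iteration,
\[
M\in W^{1,m}_{\rm loc}(0,T;L^q)\cap L^m_{\rm loc}(0,T;W^{2,q})\subset C((0,T);B^{2-2/m}_{q,m})\qquad\text{for all }2\le m<\infty .
\]
Since $q>\frac32$, we have $2-\frac2m-\frac3q>0$ for large $m$, and then $B^{2-2/m}_{q,m}\subset W^{1,3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
By (I) there is $t_1\in(0,T)$ such that all weak solutions with datum $u_0$ agree on $[0,t_1]$, $\cE_u(t_1)=\|u_0\|_H^2$ and $u(t_1)\in V\subset X_4$. This follows from Lemma~\ref{lem:restart} under the first alternative and from Theorem~\ref{thm:SZ} under the second.

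Assume (a) or (b). Let $T^*$ be the supremum of all $t\le T$ such that $u$ is regular on $(t_1,t]$, $\cE_u$ is constant on $[t_1,t]$, and all weak solutions with datum $u_0$ agree on $[0,t]$. Lemma~\ref{lem:restart} gives $T^*>t_1$. Suppose that $T^*<T$. By Lemma~\ref{lem:apriori}, $u(t)$ stays bounded in $X_4$ as $t\uparrow T^*$. Applying Lemma~\ref{lem:restart} at a time $t_0<T^*$ close enough to $T^*$, we extend the three properties beyond $T^*$. This contradiction shows that $T^*=T$.

Assume (c). Let $u'$ be another weak solution with datum $u_0$, and let $t_0\ge t_1$ be the supremum of all $t$ such that $u'=u$ on $[0,t]$. Suppose that $t_0<T$. Weak continuity gives $u'(t_0)=u(t_0)$. By Lemma~\ref{lem:end}, $\cE_u(t_0)=\|u_0\|_H^2$ and $\nn M(t_0)\in L^3$, so that $[U(t_0)]=[(v(t_0),F(t_0))]\le\e_0$. By Lemma~\ref{lem:restart} the two solutions agree beyond $t_0$, a contradiction.
\end{proof}

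\section{Non-uniqueness in 3D}\label{sec:non}

We look for solutions with $M=e_1$ and $F=f\otimes e_1$, where $f$ is a vector field. The system reduces to
\begin{equation}\label{red}
v_t+\nu Av=\PP\big[\dir(f\otimes f)-(v\cdot\nn)v\big],\qquad f_t-\kappa\Delta f=(f\cdot\nn)v-(v\cdot\nn)f .
\end{equation}
We identify a pair $(v,b)$ with $(v,b\otimes e_1,0)$ and keep the symbols $\cA$ and $N$. If $f$ is a radial field, that is, a radial function times $x$, then $\dir(f\otimes f)$ is radial as well, and hence a gradient. Thus a radial solution of the heat equation solves \eqref{red} with $v=0$. The linearization about $(0,f)$ is
\begin{equation}\label{lin}
w_t+\cA w=\cB_fw,\qquad\cB_f(v,b)=\big(\PP\dir(b\otimes f+f\otimes b),\ (f\cdot\nn)v-(v\cdot\nn)f\big).
\end{equation}
In the linear theory all spaces are complex.

We begin on $\R^3$, writing $r=|y|$ and $\hat y=y/r$. Let
\[
G=e^{\kappa\Delta}\frac{y}{|y|^2}=h(r)\hat y,\qquad\varrho=\dir G=e^{\kappa\Delta}|y|^{-2},\qquad f_\infty(t,x)=\frac\beta{\sqrt t}\,G\Big(\frac x{\sqrt t}\Big).
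\]
Then $f_\infty=\beta e^{\kappa t\Delta}(x/|x|^2)$. The function $\varrho$ is smooth, positive, radial and non-increasing. Its derivative $\varrho'$ is not identically zero and tends to zero at $0$ and at $\infty$. Since $(r^2h)'=r^2\varrho$, we have $0<h\le C\min(r,r^{-1})$. The matrix $\nn G$ is symmetric and $|\nn G|\le C(1+r)^{-2}$.

\begin{lem}\label{lem:eig}
There is $\beta_0=\beta_0(\nu,\kappa)$ such that for all $\beta\ge\beta_0$, equation \eqref{lin} on $\R^3$ with $f=f_\infty$ has a non-zero solution $t^{\lambda-1/2}(\Phi,\Psi)(x/\sqrt t)$ with $\Phi,\Psi\in W^{2,2}(\R^3)$, $\dir\Phi=0$ and $\re\lambda\ge6$.
\end{lem}

\begin{proof}
Put $L_c=c\Delta+\frac12y\cdot\nn+\frac12$ and $\Gamma\Phi=(G\cdot\nn)\Phi-(\Phi\cdot\nn)G$. As $\nn G$ is symmetric, the formal adjoint of $\Gamma$ is $\Gamma^\dagger\Psi=-(G\cdot\nn)\Psi-\varrho\Psi-(\Psi\cdot\nn)G$. Hence the equations to be solved are
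\begin{equation}\label{eig}
\lambda\Phi=L_\nu\Phi+\beta\,\PP(-\Gamma^\dagger\Psi+G\dir\Psi),\qquad\lambda\Psi=L_\kappa\Psi+\beta\,\Gamma\Phi .
\end{equation}
For solenoidal $\Phi$ we have $\dir\Gamma\Phi=-\Phi\cdot\nn\varrho$. So $\zeta=\dir\Psi$ should satisfy
\begin{equation}\label{eig2}
\lambda\zeta=(L_\kappa+\tfrac12)\zeta-\beta\,\Phi\cdot\nn\varrho .
\end{equation}
We shall treat $\zeta$ as an independent unknown.

\emph{Step 1: a negative direction.} We claim that the form
\[
Q(\Phi)=\|\Gamma\Phi\|_2^2-\int_{\R^3}h|\varrho'|\,|\Phi\cdot\hat y|^2
\]
takes a negative value on some solenoidal field. There is a real $\phi\in C_c^\infty(0,\infty)$ with
\begin{equation}\label{neg}
\int_0^\infty\big(h^4\phi'^2-h^3|\varrho'|\phi^2\big)r^2\,dr<0 .
\end{equation}
Indeed, take standard cut-offs equal to $1$ on $[2/k,k]$ and supported in $[1/k,2k]$. As $k\to\infty$, the first term is $O(k^{-3})$ and the second tends to a negative limit.

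Let $Y$ be a real spherical harmonic of degree $l$, normalized in $L^2(S^2)$, and let $\ell=l(l+1)$. With $\psi=r^{-1}(r^2h\phi)'$, the field
\[
\Phi=h\phi\,Y\hat y+\ell^{-1}\psi\,\nn_{S^2}Y
\]
is solenoidal. Since $\Gamma\Phi=h\,\partial_r\Phi-h'(\Phi\cdot\hat y)\hat y-\frac hr(\Phi-(\Phi\cdot\hat y)\hat y)$, we find
\[
\Gamma\Phi=h^2\phi'\,Y\hat y+\ell^{-1}h\,(\psi'-\psi/r)\,\nn_{S^2}Y .
\]
Thus $Q(\Phi)$ is the sum of the integral in \eqref{neg} and $\ell^{-1}\int_0^\infty h^2(r\psi'-\psi)^2dr$. We fix $l$ so large that $Q(\Phi)<0$.

\emph{Step 2: the operators.} Rotations act unitarily on $L^2_{\dir}\times L^2\times L^2$, the space of triples $z=(\Phi,\Psi,\zeta)$. Let $\mathcal X$ be the isotypic component of the irreducible representation of $SO(3)$ of dimension $2l+1$. Its first factor contains the field from Step 1. The operators
\[
\cL=\diag(L_\nu,L_\kappa,L_\kappa+\tfrac12),\qquad\cJ z=(-\PP\Gamma^\dagger\Psi,\Gamma\Phi,0),\qquad\cK z=(\PP(\zeta G),0,-\Phi\cdot\nn\varrho)
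\]
commute with rotations and so act in $\mathcal X$. They have the following properties.

First, $\cL$ generates a semigroup, a rescaled heat flow. Its domain is $D(\cL)=\{z\in\mathcal X\cap W^{2,2}:y\cdot\nn z\in L^2\}$, and
\begin{equation}\label{diss}
\re(\cL z,z)\le\tfrac14\|z\|_2^2-\min(\nu,\kappa)\|\nn z\|_2^2 .
\end{equation}

Second, $\cJ$ with its maximal domain is skew-adjoint, and $D(\cL)$ is a core. Indeed, $\cJ$ is skew-symmetric on $\mathcal X\cap W^{1,2}$, and the maximal operator is minus the adjoint of this restriction. Radial mollifiers commute with $\PP$ and with rotations. By Friedrichs' lemma, their commutators with $\Gamma$ and $\Gamma^\dagger$ tend to zero strongly in $L^2$. So $\mathcal X\cap W^{1,2}$ is a core of the maximal operator, and $D(\cL)$ is dense in this space.

Third, $\cK$ is compact. For $z\in\mathcal X$ we have $\Phi\cdot\hat y=\sum_{|m|\le l}\Phi_m(r)Y_m$, where $(Y_m)$ is a real orthonormal basis of the spherical harmonics of degree $l$. The condition $\dir\Phi=0$ gives
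\[
(r^2\Phi_m)'=r\int_{S^2}\Phi(r\,\cdot)\cdot\nn_{S^2}Y_m .
\]
Thus $\|\Phi\|_2$ controls $\Phi_m$ in $W^{1,2}_{\rm loc}(0,\infty)$. As $h$ and $\varrho'$ vanish at $0$ and $\infty$, the maps $\Phi\mapsto\Phi\cdot G$ and $\Phi\mapsto\Phi\cdot\nn\varrho$ are compact in $L^2$. The map $\zeta\mapsto\PP(\zeta G)$ is the adjoint of the first one.

\emph{Step 3: an eigenvalue without diffusion.} Let $\Gamma_0$ be the maximal realization of $\Gamma$ from the first factor of $\mathcal X$ to the second. The self-adjoint operator associated with $Q$ is a compact perturbation of $\Gamma_0^*\Gamma_0\ge0$. By Step 1 it has an eigenvalue $-\sigma_0^2$ with $\sigma_0>0$. An eigenvector $\Phi$ satisfies
\[
\sigma_0^2\Phi=-\Gamma_0^*\Gamma_0\Phi-\PP\big((\Phi\cdot\nn\varrho)G\big).
\]
Therefore $z_0=(\sigma_0\Phi,\Gamma\Phi,-\Phi\cdot\nn\varrho)$ solves $(\cJ+\cK)z_0=\sigma_0z_0$.

\emph{Step 4: adding diffusion.} Let $\e=1/\beta$. By \eqref{diss}, $\cJ$ is $\cL$-bounded with relative bound zero. Hence $\e\cL+\cJ-\e/4$ is maximal dissipative on $D(\cL)$, and
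\[
R_\e(\sigma)=(\sigma-\e\cL-\cJ)^{-1}\quad\text{satisfies}\quad\|R_\e(\sigma)\|\le(\re\sigma-\e/4)^{-1}\quad\text{for }\re\sigma>\e/4 .
\]
Put $R_0(\sigma)=(\sigma-\cJ)^{-1}$. For $z\in D(\cL)$ we have $R_\e(\sigma)(\sigma-\cJ)z-z=\e R_\e(\sigma)\cL z\to0$ as $\e\to0$. Since $D(\cL)$ is a core of $\cJ$, it follows that $R_\e(\sigma)\to R_0(\sigma)$ strongly. Consequently $R_\e(\sigma)\cK\to R_0(\sigma)\cK$ in norm, and by the resolvent identity this is locally uniform in $\{\re\sigma>0\}$.

By the analytic Fredholm theorem, $I-R_0(\sigma)\cK$ is invertible on the boundary of some closed disc about $\sigma_0$ contained in $\{\re\sigma>\sigma_0/2\}$. Suppose that $I-R_\e(\sigma)\cK$ were invertible on the whole disc for a sequence $\e\to0$. The inverses would be uniformly bounded on the boundary, and so at $\sigma_0$ by the maximum principle. This contradicts $(I-R_0(\sigma_0)\cK)z_0=0$.

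So for every small $\e$ there are $\sigma$ with $\re\sigma>\sigma_0/2$ and a non-zero $z\in D(\cL)$ such that $(\e\cL+\cJ+\cK)z=\sigma z$. Put $\lambda=\beta\sigma$, so that $\re\lambda\ge6$ for large $\beta$. Then \eqref{eig2} holds, and \eqref{eig} holds with $\zeta$ in place of $\dir\Psi$. Taking the divergence of the equation for $\Psi$, we see that $\xi=\zeta-\dir\Psi\in L^2$ solves $\lambda\xi=(L_\kappa+\frac12)\xi$. Its Fourier transform is therefore $c(k/|k|)\,|k|^{-2\lambda-1}e^{-\kappa|k|^2}$, which is square integrable only if $c=0$. Hence $\zeta=\dir\Psi$. In particular $(\Phi,\Psi)\ne0$, and \eqref{eig} holds.
\end{proof}

We now fix $\beta\ge\beta_0$ and return to $\om$. Let $f_0=\beta\chi\,x/|x|^2$. Choose a radial $\eta\in C_c^\infty(\om)$ that equals $1$ near the support of $\chi$, and define
\[
\bar f(t)=\eta\,e^{\kappa t\Delta}f_0,\qquad E=\kappa\Delta\bar f-\bar f_t,
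\]
where $e^{\kappa t\Delta}$ is the heat semigroup on $\R^3$. The field $\bar f$ is radial, and $\bar f(t)\to f_0$ in $L^2$ as $t\to0$. The error $E$ is supported at a positive distance from the support of $f_0$. Heat kernel estimates give, for $0<t\le1$,
\begin{equation}\label{back}
|\nn^j\bar f|\le C(|x|+\sqrt t)^{-1-j}\quad(j=0,1),\qquad\|E(t)\|_2\le C_mt^m\quad\text{for all }m .
\end{equation}
In particular,
\begin{equation}\label{Bbound}
\|\cB_{\bar f}w\|_2\le C\big(t^{-1/2}\|\nn w\|_2+t^{-1}\|w\|_2\big).
\end{equation}
Let $S(t,\tau)$ be the solution operator of \eqref{lin} in $\om$ with $f=\bar f$ and Dirichlet conditions, acting on $L^2_{\dir}\times L^2$. The energy estimate gives $\|S(t,\tau)\|\le(t/\tau)^C$. The next lemma refines this bound and produces a solution of almost maximal growth.

\begin{lem}\label{lem:growth}
There are $\omega\ge6$ and $t_*\in(0,1]$ such that, for $0<\tau<t\le t_*$,
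\begin{equation}\label{S}
\|S(t,\tau)\phi\|_2+(t-\tau)^{7/8}\|S(t,\tau)\phi\|_{W^{1,4}}\le C(t/\tau)^{\omega+1}\|\phi\|_2 .
\end{equation}
Moreover, \eqref{lin} with $f=\bar f$ has a real solution $w_1$ on $(0,t_*]$ such that $w_1(t_*)\ne0$ and $\|w_1(t)\|_{W^{1,4}}\le Ct^{\omega-2}$.
\end{lem}

\begin{proof}
Let $\cH=L^2_{\dir}(\R^3)\times L^2(\R^3)$. For a domain $O$, extension by zero makes $L^2_{\dir}(O)\times L^2(O)$ a closed subspace of $\cH$; let $P_O$ be the orthogonal projection onto it. Let $D_\tau\phi=\tau^{3/4}\phi(\sqrt\tau\,\cdot)$, which is unitary on $\cH$. Denote by $S_\infty$ the solution operator of \eqref{lin} on $\R^3$ with $f=f_\infty$, and put $\cT=D_eS_\infty(e,1)$. By scale invariance, $\cT^k=D_RS_\infty(R,1)$ for $R=e^k$. By Lemma~\ref{lem:eig}, $e^{\lambda+1/4}$ is an eigenvalue of $\cT$. So the spectral radius of $\cT$ is $e^\omega$ with $\omega\ge6$.

\emph{Step 1: comparison with the whole space.} Fix $R=e^k$ and put $\cT_\tau=D_{R\tau}S(R\tau,\tau)P_\om D_\tau^{-1}$. We claim that
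\begin{equation}\label{close}
\limsup_{\tau\to0}\|\cT_\tau-\cT^k\|\le2,\qquad\text{and that the essential norm of $\cT$ is at most }1 .
\end{equation}
Let $\tau_n\to0$, and let $\phi_n\rightharpoonup\phi$ in $\cH$ with $\|\phi_n\|_2\le1$. Let $w_n$ solve \eqref{lin} on $(1,R)\times O_n$ with $f=f_n$ and $w_n(1)=P_{O_n}\phi_n$. We consider two cases:
\[
O_n=\tau_n^{-1/2}\om,\quad f_n(t,y)=\sqrt{\tau_n}\,\bar f(\tau_nt,\sqrt{\tau_n}y);\qquad\text{or}\qquad O_n=\R^3,\quad f_n=f_\infty .
\]
Then $D_Rw_n(R)$ equals $\cT_{\tau_n}\phi_n$ in the first case and $\cT^k\phi_n$ in the second. In both cases, by \eqref{back}, $f_n$ and $\nn f_n$ are bounded by $C(1+|y|)^{-1}$, and they converge uniformly on $[1,R]\times\R^3$ to $f_\infty$ and $\nn f_\infty$.

The sequence $w_n$ is bounded in $L^\infty(1,R;L^2)\cap L^2(1,R;W^{1,2})$. For each test pair $\varphi$ with solenoidal first component, the functions $(w_n(\cdot),\varphi)$ are equicontinuous for large $n$. Every limit point solves the problem on $\R^3$ with datum $\phi$, whose only solution is $w=S_\infty(\cdot,1)\phi$. Hence $w_n(t)\rightharpoonup w(t)$ in $\cH$ for every $t$, and $\nn w_n\rightharpoonup\nn w$ in $L^2$. By Rellich's theorem, $w_n\to w$ strongly in $L^2(1,R;L^2_{\rm loc})$.

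The expression $\int_1^R(\cB_{f_n}w_n,w_n)$ is a sum of integrals of products of the types $f_n\,\nn w_n\,w_n$ and $\nn f_n\,w_n\,w_n$. Because the coefficients decay uniformly at infinity, it converges to $\int_1^R(\cB_{f_\infty}w,w)$. The energy identities for $w_n$ and $w$, and lower semicontinuity of the dissipation, now give
\[
\limsup\|w_n(R)\|_2^2\le\|w(R)\|_2^2+1-\|\phi\|_2^2 .
\]
With weak convergence this yields $\limsup\|w_n(R)-w(R)\|_2\le1$. Combining the two cases, we get $\limsup\|(\cT_{\tau_n}-\cT^k)\phi_n\|_2\le2$. The first claim in \eqref{close} follows by weak compactness of the unit ball. The second case with $k=1$ and $\phi=0$ shows that $\limsup\|\cT\phi_n\|_2\le1$ for every weakly null sequence in the unit ball, which is the second claim.

\emph{Step 2: choice of $R$.} Since $e^\omega>1$, the spectrum of $\cT$ on the circle of radius $e^\omega$ consists of finitely many isolated eigenvalues of finite multiplicity. Let $\Pi_+$ be the corresponding Riesz projection and $\Pi_-=I-\Pi_+$. Choose $\gamma\in(\omega-1,\omega)$ such that the remaining spectrum lies in the open disc of radius $e^\gamma$. By the spectral radius formula we can fix $R=e^k$ so large that
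\begin{gather*}
\|\cT^k\|+3\le R^{\omega+1},\qquad 12\|\Pi_\pm\|\le R^\gamma,\\
\|\cT^k\Pi_+\phi\|_2\ge2R^\gamma\|\Pi_+\phi\|_2,\qquad\|\cT^k\Pi_-\phi\|_2\le\tfrac12R^\gamma\|\Pi_-\phi\|_2 .
\end{gather*}
Then choose $t_*\le1/R$ such that $\|\cT_\tau-\cT^k\|\le3$ for all $\tau\le t_*$.

\emph{Step 3: proof of \eqref{S}.} We have $\|S(R\tau,\tau)\|\le R^{\omega+1}$ for $\tau\le t_*$, and iteration gives the $L^2$ bound. For $\tau<t\le2\tau$ we use Duhamel's formula with \eqref{semi} and \eqref{Bbound}. The singular Gronwall inequality first gives $\|\nn S(t,\tau)\phi\|_2\le C(t-\tau)^{-1/2}\|\phi\|_2$. Inserting this into Duhamel's formula, we get $\|S(t,\tau)\phi\|_{W^{1,4}}\le C(t-\tau)^{-7/8}\|\phi\|_2$. For $t>2\tau$ we write $S(t,\tau)=S(t,t/2)S(t/2,\tau)$.

\emph{Step 4: construction of $w_1$.} Let $\tau\le t_*$, and let $\phi$ belong to the cone $\|\Pi_-\phi\|_2\le\|\Pi_+\phi\|_2$. Then $\|\Pi_\pm(\cT_\tau-\cT^k)\phi\|_2\le\frac12R^\gamma\|\Pi_+\phi\|_2$, and therefore
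\[
\|\Pi_-\cT_\tau\phi\|_2\le R^\gamma\|\Pi_+\phi\|_2\le\|\Pi_+\cT_\tau\phi\|_2 .
\]
So the cone is invariant, and on it the $\Pi_+$ component grows at least by the factor $R^\gamma$.

Put $t_n=t_*R^{-n}$. For $m\ge1$, choose a non-zero $\phi^m_m$ in the range of $\Pi_+$ and define $\phi^m_{n-1}=\cT_{t_n}\phi^m_n$ for $n=m,\dots,1$. Normalize so that $\|\Pi_+\phi^m_0\|_2=1$. Then $\|\phi^m_n\|_2\le2R^{-\gamma n}$. Along a diagonal subsequence, $\phi^m_n\rightharpoonup\phi_n$ for each $n$ as $m\to\infty$. We have $\phi_{n-1}=\cT_{t_n}\phi_n$, and $\phi_0\ne0$ because $\Pi_+$ has finite rank.

Thus $w_1(t_n)=D_{t_n}^{-1}\phi_n$ defines a solution in $\om$ on $(0,t_*]$, with $w_1(t_*)\ne0$ and $\|w_1(t)\|_2\le Ct^\gamma\le Ct^{\omega-1}$. Applying \eqref{S} with $\tau=t/2$ gives the bound in $W^{1,4}$. Finally we replace $w_1$ by its real or imaginary part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
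Since $\PP\dir(\bar f\otimes\bar f)=0$, the pair $(0,\bar f)+w$ solves \eqref{red} if and only if
\[
w_t+\cA w=\cB_{\bar f}w-N(w,w)+(0,E).
\]
For $\vartheta\in[0,1]$ we seek $w=\vartheta w_1+z$, where $z$ is a fixed point of
\[
z\mapsto\int_0^tS(t,\tau)\big[(0,E)-N(\vartheta w_1+z,\vartheta w_1+z)\big](\tau)\,d\tau .
\]
We work in the unit ball of the norm $\|z\|_*=\sup_{0<t\le T}t^{-\omega-2}\|z(t)\|_{X^1_4}$, with $T\le t_*$. By \eqref{nonlin}, \eqref{back} and Lemma~\ref{lem:growth}, the bracket is bounded in $L^2$ by $C\tau^{2\omega-4}$. This is at most $C\tau^{\omega+2}$, because $\omega\ge6$. The difference of the brackets for $z$ and $z'$ is at most $C\tau^{\omega+2}\|z-z'\|_*$. In view of \eqref{S} and
\[
\int_0^t(t-\tau)^{-7/8}(t/\tau)^{\omega+1}\tau^{\omega+2}\,d\tau=Ct^{\omega+2+1/8},
\]
the map is a contraction of the unit ball for some small $T$ independent of $\vartheta$. Call its fixed point $z^\vartheta$, write $w^\vartheta=\vartheta w_1+z^\vartheta=(v^\vartheta,b^\vartheta)$, and put
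\[
u^\vartheta=\big(v^\vartheta,\ (\bar f+b^\vartheta)\otimes e_1,\ e_1\big).
\]
We have $\|w^\vartheta(t)\|_{W^{1,4}}\le Ct^{\omega-2}\le Ct^4$. With \eqref{back} this gives \eqref{bounds}, and it shows that $u^\vartheta(t)$ tends to the datum \eqref{datum} in $H$. Furthermore,
\[
u^\vartheta_t+\cA u^\vartheta=-N(u^\vartheta,u^\vartheta)=\cB_{\bar f}w^\vartheta-N(w^\vartheta,w^\vartheta),
\]
and the right-hand side is bounded in $H$ by \eqref{Bbound} and \eqref{nonlin}. Hence $u^\vartheta\in C([0,T];H)\cap L^2(0,T;V)$, and $u^\vartheta$ is a weak solution that satisfies the energy equality.

Suppose that $u^\vartheta=u^{\vartheta'}$ on an interval $(0,t)$, with $\vartheta\ne\vartheta'$. Then $(\vartheta-\vartheta')w_1=z^{\vartheta'}-z^\vartheta$ there, so $\|w_1(\tau)\|_2\le C\tau^{\omega+2}$ for small $\tau$. By \eqref{S},
\[
\|w_1(t_*)\|_2\le C\tau^{-\omega-1}\tau^{\omega+2}\to0\qquad\text{as }\tau\to0,
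\]
which contradicts $w_1(t_*)\ne0$.

If $\om$ is a ball about $0$, the solution $f$ of $f_t=\kappa\Delta f$ with Dirichlet condition and datum $f_0$ is a radial field. Therefore $(0,f\otimes e_1,e_1)$ is a weak solution with datum \eqref{datum}.
\end{proof}

\appendix
\section{H\"older estimate for the drift-diffusion equation}\label{sec:app}

We rely on the following result of Seregin, Silvestre, \v Sver\'ak and Zlato\v s \cite[Theorem 1.1]{SSSZ}. Let $a$ be a symmetric, bounded and uniformly elliptic matrix field, and let $d\in L^\infty(BMO)$ be skew-symmetric. Consider non-negative solutions of $\theta_t=\dir((a+d)\nn\theta)$ in a parabolic cylinder that lie in the energy class and satisfy the local energy inequality. They obey the parabolic Harnack inequality on all subcylinders, with a constant that depends only on the dimension, the ellipticity bounds and the norm of $d$. As usual, it follows that for some $\alpha>0$ every bounded solution of this kind in a cylinder of radius $\rho$ has H\"older seminorm at most $C\rho^{-\alpha}\sup|\theta|$ in the cylinder of radius $\rho/2$.

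\begin{lem}\label{lem:holder}
Let $v\in L^\infty(0,T;L^{3,\infty}(\om))\cap L^2(0,T;W^{1,2}_{0,\dir}(\om))$. For $\theta_0\in L^2(\om)$ and $\tau\in[0,T)$, the problem
\[
\theta_t+v\cdot\nn\theta=\Delta\theta,\qquad\partial_n\theta=0,\qquad\theta(\tau)=\theta_0
\]
has a unique solution in the energy class. There are $\alpha\in(0,\frac12)$ and $C$, independent of $\tau$ and $\theta_0$, such that
\[
\|\theta(t)\|_{C^\alpha(\overline\om)}\le C(t-\tau)^{-\frac34-\frac\alpha2}\|\theta_0\|_2,\qquad\tau<t<T .
\]
\end{lem}

\begin{proof}
By \eqref{lorentz}, the form $\int_\om(v\cdot\nn\theta)\varphi$ is bounded on $W^{1,2}$ uniformly in time, and it is skew-symmetric. So Lions' theorem gives a unique solution, with $\theta_t\in L^2(\tau,T;(W^{1,2})^*)$. In particular the local energy identity holds. The drift drops out of all $L^p$ estimates, so Nash's argument gives $\|\theta(t)\|_\infty\le C(t-\tau)^{-3/4}\|\theta_0\|_2$.

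On a ball, a solenoidal field in $L^{3,\infty}$ has a vector potential with gradient in $L^{3,\infty}$. By Poincar\'e's inequality this potential belongs to $BMO$. In the interior, the equation therefore has the form considered in \cite{SSSZ}.

Near a boundary point, write $\om$ as $\{x_3>\psi(x_1,x_2)\}$ and use the coordinates $(x_1,x_2,x_3-\psi)$, whose Jacobian is $1$. We obtain an equation in divergence form on a half ball, with the natural boundary condition. Its drift is solenoidal and vanishes on the flat part of the boundary. Reflect $\theta$ evenly, the drift as a vector field and the coefficients as a tensor. This gives an equation on a ball with bounded, symmetric, elliptic coefficients and a solenoidal drift in $L^\infty(L^{3,\infty})$, to which the interior argument applies.

We cover $\overline\om$ by finitely many such neighbourhoods and take $\rho$ comparable to $\sqrt{t-\tau}$. The H\"older estimate and Nash's bound give the claim, after decreasing $\alpha$ if necessary.
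\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABC} D.~Albritton, E.~Bru\'e, M.~Colombo, Non-uniqueness of Leray solutions of the forced Navier--Stokes equations, Ann. of Math. 196 (2022).
\bibitem{ABC2} D.~Albritton, E.~Bru\'e, M.~Colombo, Gluing non-unique Navier--Stokes solutions, Ann. PDE 9 (2023).
\bibitem{BC} T.~Binz, M.~P.~Coiculescu, Homothetic self-similar solutions to the incompressible Navier--Stokes equations, arXiv:2607.12159.
\bibitem{DHP} R.~Denk, M.~Hieber, J.~Pr\"uss, $\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type, Mem. Amer. Math. Soc. 166 (2003).
\bibitem{DSS} H.~Du, Y.~Shao, G.~Simonett, Well-posedness for magnetoviscoelastic fluids in 3D, arXiv:2203.12488.
\bibitem{Forster} J.~Forster, Variational approach to the modeling and analysis of magnetoelastic materials, Ph.D. thesis, University of W\"urzburg, 2016.
\bibitem{GKMS} H.~Garcke, P.~Knopf, S.~Mitra, A.~Schl\"omerkemper, Strong well-posedness, stability and optimal control theory for a mathematical model for magneto-viscoelastic fluids, arXiv:2108.03094.
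\bibitem{Giga} Y.~Giga, Domains of fractional powers of the Stokes operator in $L_r$ spaces, Arch. Rational Mech. Anal. 89 (1985).
\bibitem{HX} C.~He, Z.~Xin, On the regularity of weak solutions to the magnetohydrodynamic equations, J. Differential Equations 213 (2005).
\bibitem{HQSZ} T.~Y.~Hou, X.~Qin, P.~Song, W.~Zhang, A viscous cascade construction of nonunique Leray--Hopf solutions to the unforced 3D Navier--Stokes equations, arXiv:2611.06117.
\bibitem{HWY} T.~Y.~Hou, Y.~Wang, C.~Yang, Nonuniqueness of Leray--Hopf solutions to the unforced incompressible 3D Navier--Stokes equation, arXiv:2509.25116.
\bibitem{JS} H.~Jia, V.~\v Sver\'ak, Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?, J. Funct. Anal. 268 (2015).
\bibitem{KKS} M.~Kalousek, J.~Kortum, A.~Schl\"omerkemper, Mathematical analysis of weak and strong solutions to an evolutionary model for magnetoviscoelasticity, arXiv:1904.07179.
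\bibitem{Kato} T.~Kato, Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions, Math. Z. 187 (1984).
\bibitem{KS} H.~Kozono, H.~Sohr, Remark on uniqueness of weak solutions to the Navier--Stokes equations, Analysis 16 (1996).
\bibitem{KY} H.~Kozono, M.~Yamazaki, Local and global unique solvability of the Navier--Stokes exterior problem with Cauchy data in the space $L^{n,\infty}$, Houston J. Math. 21 (1995).
\bibitem{LMZ} X.~Liu, J.~Min, X.~Zhang, $L^{3,\infty}$ solutions of the liquid crystals system, J. Differential Equations 267 (2019).
\bibitem{MaSh} V.~Maz'ya, T.~Shaposhnikova, On pointwise interpolation inequalities for derivatives, Math. Bohem. 124 (1999).
\bibitem{MS} S.~Montgomery-Smith, Conditions implying regularity of the three dimensional Navier--Stokes equation, Appl. Math. 50 (2005).
\bibitem{Phuc} N.~C.~Phuc, The Navier--Stokes equations in nonendpoint borderline Lorentz spaces, J. Math. Fluid Mech. 17 (2015).
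\bibitem{SZ} A.~Schl\"omerkemper, J.~\v Zabensk\'y, Uniqueness of solutions for a mathematical model for magneto-viscoelastic flows, Nonlinearity 31 (2018); numbering as in arXiv:1703.07858.
\bibitem{SSSZ} G.~Seregin, L.~Silvestre, V.~\v Sver\'ak, A.~Zlato\v s, On divergence-free drifts, J. Differential Equations 252 (2012); arXiv:1010.6025.
\bibitem{SS} Y.~Shao, G.~Simonett, Global solutions for non-isothermal magnetoviscoelastic fluids in the absence of deformation diffusion, arXiv:2609.32853.
\bibitem{Wang} W.~Wang, Non blow-up criterion for the 3-D magneto-hydrodynamics equations in the limiting case, arXiv:1407.1469.
\bibitem{Zhao1} W.~Zhao, Local well-posedness and blow-up criteria of magneto-viscoelastic flows, Discrete Contin. Dyn. Syst. 38 (2018).
\bibitem{Zhao2} W.~Zhao, Weak-strong uniqueness of incompressible magneto-viscoelastic flows, Commun. Pure Appl. Anal. 19 (2020).
\bibitem{Zhou} Y.~Zhou, Remarks on regularities for the 3D MHD equations, Discrete Contin. Dyn. Syst. 12 (2005).
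\end{thebibliography}
\end{document}
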